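\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\hfill$\Box$\medskip}
\begin{document}

\title{Complete bendable Euclidean hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the exceptional set from the Dajczer--Vlachos classification of
the infinitesimally bendable hypersurfaces of rank two, and determine which
of its classes occur among complete hypersurfaces. Our main result is the
construction of a complete isometrically bendable hypersurface of constant
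rank two in $\R^4$ that is nowhere ruled or surface-like. This solves a
problem left open by Dajczer and Gromoll in 1990.
\end{abstract}

A hypersurface $f\colon M^n\to\R^{n+1}$, $n\geq 3$, without flat points
can be deformed isometrically only where it has rank two, that is, exactly
two nonzero principal curvatures. The deformable ones were described
locally by Sbrana \cite{sb2} and Cartan \cite{ca}; a modern account is
\cite{dft}. Two of their classes are elementary. The \emph{ruled}
hypersurfaces are foliated by open pieces of $(n-1)$-dimensional affine
subspaces. The \emph{surface-like} ones are pieces of cylinders over a
surface in $\R^3$ or over the cone of a surface in $\Sf^3$. Below,
``nowhere'' ruled or surface-like means on no open subset.

The linearized problem asks for the \emph{infinitesimal bendings} of $f$,
which are the maps $\T\colon M^n\to\R^{n+1}$ with $\<\T_*X,f_*X\>=0$ for
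all tangent vectors $X$. Restrictions of Killing fields of $\R^{n+1}$ are
called \emph{trivial}, and uniqueness is understood up to these and to a
constant factor. Completing work of Sbrana \cite{sb1}, Dajczer and Vlachos
\cite{dv} proved the following. If $f$ has rank two, is nowhere ruled or
surface-like and has an infinitesimal bending that is nontrivial on every
open set, then near each point of an open dense subset it is the envelope
of a two-parameter family of hyperplanes
\begin{equation}\label{planes}
\varphi_1x_1+\cdots+\varphi_{n+1}x_{n+1}=\varphi_0
\end{equation}
where $\varphi=(\varphi_0,\ldots,\varphi_{n+1})$ solves one of the equations
\begin{equation}\label{moutard}
\varphi_{uv}+m\varphi=0\quad\mbox{or}\quad
\varphi_{z\bar z}+m\varphi=0,\qquad z=u+iv.
\end{equation}
Conversely, such envelopes are locally infinitesimally bendable.

That theorem gives no information at the exceptional points, and does not
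say whether the envelopes can be complete. The global results known so far
avoid the second question. Dajczer and Gromoll \cite{dg2} for isometric
bendings, and Jimenez \cite{ji} for infinitesimal ones, showed that a
complete hypersurface of dimension $n\geq 4$ bends only along ruled
strips, under assumptions that exclude cylinders over hypersurfaces of
$\R^4$. Whether $\R^4$ contains a complete isometrically bendable
hypersurface of constant rank two that is neither ruled nor surface-like
was left open in \cite{dg2}; the problem is stated in this form in
\cite{ji}. The main purpose of this paper is to show that it does.

We begin with the exceptional set. By a \emph{self-adjoint operator} on a
surface $L^2$ we mean an operator from functions to two-forms given in
each chart by
\begin{equation}\label{P}
P\psi=\big((a\psi_u+b\psi_v)_u+(b\psi_u+c\psi_v)_v+m\psi\big)\,du\wedge dv
\end{equation}
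with smooth real coefficients. It may degenerate or change type. We call a
hypersurface of rank two \emph{fibered} over $L^2$ if it is oriented and
its leaves of relative nullity are the fibers of a submersion onto $L^2$.
This always holds locally. The tangent hyperplanes (\ref{planes}) are then
given by a map $\varphi\colon L^2\to\R^{n+2}$.

\begin{theorem}\label{exact}
Let $f\colon M^n\to\R^{n+1}$, $n\geq 3$, be a simply connected
hypersurface of constant rank two fibered over $L^2$. Then the space of
infinitesimal bendings of $f$ modulo the trivial ones is isomorphic to the
space of self-adjoint operators $P$ on $L^2$ such that $P\varphi=0$.
\end{theorem}

No point is discarded here, and ruled or surface-like pieces are allowed.
The equations (\ref{moutard}) are the normal forms of $P$ where
$ac-b^2\neq 0$. We will see that there are points at which neither of them
is available. For complete hypersurfaces only the second one remains, and
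no assumption on the rank is needed.

\begin{theorem}\label{complete}
Let $\T$ be an infinitesimal bending of a complete hypersurface
$f\colon M^n\to\R^{n+1}$, $n\geq 3$. Then each point of an open dense
subset of $M^n$ has a neighborhood along which one of the following holds:
\begin{itemize}
\item[(i)] $\T$ is trivial.
\item[(ii)] $f$ is ruled or is a cylinder over a surface in $\R^3$.
\item[(iii)] $f$ is a cylinder over the envelope in $\R^4$ determined by a
map $\varphi\colon U\subset\C\to\R^5$ such that
\begin{equation}\label{class}
\varphi_{z\bar z}+m\varphi=0\quad\mbox{and}\quad
\det(\varphi,\varphi_u,\varphi_v,\varphi_{uu},\varphi_{uv})\neq 0.
\end{equation}
\end{itemize}
Conversely, let $\varphi$ satisfy (\ref{class}) on a simply connected
domain, and assume that $(\varphi_1,\ldots,\varphi_4)$ projects radially
to an immersion into $\Sf^3$. Then the envelope has no singular points, is
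foliated by complete lines, is nowhere ruled or surface-like, and has a
unique nontrivial infinitesimal bending.
\end{theorem}

In the ruled case the result in \cite{ji} is more precise, since it gives
complete rulings. Class $(iii)$ is the one that the hypotheses of
\cite{dg2} and \cite{ji} exclude without it being known to occur. Our main
result says that it does occur, in two different ways.

\begin{theorem}\label{main}
There are complete hypersurfaces $f\colon M^3\to\R^4$ of constant rank
two, nowhere ruled or surface-like, of each of the following kinds:
\begin{itemize}
\item[(a)] $f$ is minimal and belongs to a smooth family $f_\theta$,
$\theta\in[0,\pi)$, of isometric immersions of $M^3$, no two of which are
congruent on any open subset.
\item[(b)] $f$ is an entire graph with a unique nontrivial infinitesimal
bending, and every connected open piece of $f$ is isometrically rigid.
\end{itemize}
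\end{theorem}

Part $(a)$ solves the problem of Dajczer and Gromoll. Products with
$\R^{n-3}$ show that in the theorems of \cite{dg2} and \cite{ji} it would
not suffice to exclude cylinders over surfaces. Part $(a)$ also bears on
minimal submanifolds. Following work of Hasanis, Savas-Halilaj and Vlachos
\cite{hsv}, it was proved in \cite{dksv} that a complete minimal Euclidean
submanifold of rank at most two is a cylinder over a surface if it
satisfies the Omori--Yau maximum principle. We see that this hypothesis
cannot be dropped, even for hypersurfaces of $\R^4$.

Theorems \ref{exact} and \ref{complete} have short proofs that build on
\cite{dg2}, \cite{dv} and \cite{ji}. The graph in part $(b)$ was introduced
by Takagi \cite{ta} for a different purpose. Most of the work goes into
part $(a)$. There $f$ is a twisted cone, in the sense of Bryant \cite{br},
over a complete minimal surface without umbilical points contained in a
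small ball of $\Sf^3$. Thus we have to prove a spherical version of the
theorem of Nadirashvili \cite{na}, which is Theorem \ref{ball} below.

\section{Parametrizations}

In this section we describe hypersurfaces of rank two as envelopes, which
is the Gauss parametrization of \cite{dg1} in homogeneous form. Then we
discuss twisted cones. We will use that any one-forms $\alpha,\beta$ and
traceless endomorphism $D$ on a surface satisfy
\begin{equation}\label{wedge}
\alpha\wedge(\beta\circ D)=\beta\wedge(\alpha\circ D).
\end{equation}

\subsection{Envelopes}

Let $f\colon M^n\to\R^{n+1}$ have constant rank two, Gauss map $N$, shape
operator $A$ and relative nullity distribution $\Delta=\ker A$. Assume
that $f$ is fibered by $\pi\colon M^n\to L^2$. For instance, this is so on
the union of the leaves through a transversal disc on which $N$ is an
embedding. Then $N=g\circ\pi$ and $\<f,N\>=\gamma\circ\pi$, where
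$g\colon L^2\to\Sf^n\subset\R^{n+1}$ is an immersion. The tangent
hyperplanes are given by $\varphi=\rho\,(\gamma,g)$ for any function
$\rho$ without zeros.

Write $\hat p=(-1,p)$ for $p\in\R^{n+1}$. The leaf over $x\in L^2$ is
mapped onto an open subset of the $(n-2)$-dimensional affine space
$$
\Lambda_x=\{p:\<\varphi(x),\hat p\>=0\mbox{ and }\<d\varphi(x),\hat p\>=0\}.
$$
For $p\in\Lambda_x$ the function $\<\varphi,\hat p\>$ is critical at $x$,
so it has a well defined Hessian $H_p$ on $T_xL$, which is affine in $p$.
Differentiating $\<d\varphi,\hat f\>=0$ gives
\begin{equation}\label{H}
H_f(\pi_*X,\pi_*Y)=\rho\<AX,Y\>.
\end{equation}
Hence $H_p$ is nondegenerate at the points of the hypersurface.
Conversely, let $\varphi=\rho(\gamma,g)$ with $g$ an immersion. The same
differentiation shows that the \emph{envelope} $(x,p)\mapsto p$,
$p\in\Lambda_x$, is a hypersurface of rank two where $H_p$ is
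nondegenerate.

Let $V_x$ be the linear span of the forms $H_p$, $p\in\Lambda_x$. It is
already spanned by those with $p$ in any open subset of $\Lambda_x$. If
$f$ is surface-like, then $\dim V_x=1$ by (\ref{H}). If $f$ is ruled, then
the rulings contain $\Delta$, and their projection to $T_xL$ is a null
direction for all forms in $V_x$. We say that $f$ is \emph{twisted} if
each $V_x$ is the plane of symmetric forms that are traceless for some
inner product. By the above, \emph{a twisted hypersurface is nowhere ruled
or surface-like}.

\begin{lemma}\label{twisted}
Let $n=3$ and $\varphi_{z\bar z}+m\varphi=0$. Then $\dim V_x=2$ if and
only if the determinant in (\ref{class}) is nonzero at $x$. If this holds
everywhere, the envelope is regular at all points and twisted.
\end{lemma}

\proof The forms $H_p$ are traceless for $|dz|^2$, and the vectors
$\hat p$, $p\in\Lambda_x$, span the plane orthogonal to
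$\varphi,\varphi_u,\varphi_v$. This gives the equivalence. If the
determinant is nonzero then no $H_p$ vanishes, and a nonzero traceless
form is nondegenerate.\qed

\subsection{Twisted cones}

The following construction is due to Bryant \cite{br}. What matters for us
is the last assertion.

\begin{proposition}\label{cone}
Let $G\colon L^2\to\Sf^3\subset\R^4$ be a simply connected minimal surface
without umbilical points, with complex structure $J$ and Laplacian
$\Delta_L$. Let $y>0$ satisfy $\Delta_Ly+2y=0$. Then there is
$c\colon L^2\to\R^4$ with $dc=y\,dG\circ J-G\,dy\circ J$, and
$$
f\colon L^2\times\R\to\R^4,\qquad f(x,t)=c(x)+tG(x),
$$
is a twisted minimal hypersurface of constant rank two that belongs to a
family $f_\theta$ as in Theorem \ref{main}. If $L^2$ is complete and
$\inf y>0$, then $f$ is complete.
\end{proposition}

\proof We have $d(d\psi\circ J)=-(\Delta_L\psi)\,\mathrm{vol}$ for any
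function $\psi$, and $\Delta_LG=-2G$. Hence the form that defines $c$ is
closed by (\ref{wedge}). Since
$$
df=dG\circ(tI+yJ)+G\,(dt-dy\circ J),
$$
the map $f$ is an immersion with induced metric
\begin{equation}\label{metric}
(t^2+y^2)\<\,,\>_L+(dt-dy\circ J)^2,
\end{equation}
and the unit normal of $G$ in $\Sf^3$ is a Gauss map for it. If $S$ is the
shape operator of $G$, the second fundamental form of $f$ is the pull-back
of $\<S(tI+yJ)\,\cdot\,,\cdot\>_L$. As $S\neq 0$, the tensors $S$ and $SJ$
are a basis of the symmetric traceless ones. Thus $f$ is minimal, has rank
two and is twisted.

The tensors $S_\theta=S(\cos\theta\,I+\sin\theta\,J)$ are the shape
operators of the associated family $G_\theta$ of isometric minimal
immersions of $L^2$ into $\Sf^3$. The pairs $(G_\theta,y)$ give a smooth
family $f_\theta$, all with the metric (\ref{metric}). For distinct values
of $\theta\in[0,\pi)$ their second fundamental forms do not agree up to
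sign at any point.

Assume that $L^2$ is complete and $\inf y>0$. A curve of finite length for
(\ref{metric}) projects to a curve of finite length in $L^2$, which stays
in a compact set. There $dy$ is bounded, so $t$ is bounded along the
curve. Hence the curve does not diverge.\qed

\section{Bendings and self-adjoint operators}

In this section we prove Theorem \ref{exact}. An infinitesimal bending
$\T$ determines a symmetric tensor $B$ by
$\<BX,Y\>=\<\operatorname{Hess}\T(X,Y),N\>$. We use the following facts
from \cite[Proposition 10 and Theorem 13]{dv}; see also
\cite[Section 1]{ji}. The tensor $B$ is Codazzi and satisfies
\begin{equation}\label{gauss}
BX\wedge AY+AX\wedge BY=0.
\end{equation}
It vanishes on a connected open set if and only if $\T$ is trivial there.
On a simply connected hypersurface of rank two, every symmetric Codazzi
tensor satisfying (\ref{gauss}) comes from an infinitesimal bending.
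Finally, (\ref{gauss}) forces $B=0$ at points of rank at least three and
$\Delta\subset\ker B$ at points of rank two.

\begin{lemma}\label{codazzi}
Let $f$ be fibered and set $\varphi=(\gamma,g)$. The formula
$f_*B=-g_*D\pi_*$ is a linear bijection between the symmetric Codazzi
tensors $B$ with $\Delta\subset\ker B$ and the endomorphisms $D$ of $TL$
such that
\begin{equation}\label{D}
d(d\varphi\circ D)+\varphi\,\omega=0
\end{equation}
for some two-form $\omega$. Any such $D$ is symmetric with respect to all
forms in $V_x$.
\end{lemma}

\proof Let $B$ be any tensor that vanishes on $\Delta$ and takes values in
$\Delta^\perp$. The vector valued one-form $\beta=-f_*B$ satisfies
$$
d\beta(X,Y)=-f_*\big((\nabla_XB)Y-(\nabla_YB)X\big)
-\big(\<AX,BY\>-\<AY,BX\>\big)N.
$$
Thus $B$ is Codazzi if and only if $d\beta$ is a multiple of $N$. In that
case both $\beta$ and $d\beta$ vanish when a vector of $\Delta$ is
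inserted, and $\beta$ descends to $L^2$ because the fibers are connected.
Its values lie in $f_*\Delta^\perp=g_*TL$. Therefore the Codazzi tensors
of this kind correspond to the forms $\beta=dg\circ D$ with
$d\beta+g\,\omega=0$ for some $\omega$.

From $d\gamma=\<f,dg\>$ we get $d\gamma\circ D=\<f,\beta\>$. Hence, on $M^n$,
$$
\big(d(d\gamma\circ D)+\gamma\,\omega\big)(X,Y)
=\<f_*X,\beta(Y)\>-\<f_*Y,\beta(X)\>=\<BX,Y\>-\<X,BY\>.
$$
So the remaining component of (\ref{D}) says that $B$ is symmetric. The
inner product of (\ref{D}) with $\hat p$, $p\in\Lambda_x$, gives
$H_p(X,DY)=H_p(DX,Y)$.\qed

Notice that $B=AD$ once $\Delta^\perp$ is identified with $TL$ by $\pi_*$.
\medskip

\noindent\emph{Proof of Theorem \ref{exact}:} The self-adjoint operators
are exactly those of the form $P\psi=d(d\psi\circ D)+\psi\,\omega$ with
$\tr D=0$. Indeed, (\ref{P}) corresponds to
$$
D\partial_u=-b\partial_u-c\partial_v,\qquad
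D\partial_v=a\partial_u+b\partial_v,\qquad \omega=m\,du\wedge dv.
$$
By (\ref{wedge}), if $\rho$ has no zeros then
$\psi\mapsto\rho^{-1}P(\rho^{-1}\psi)$ is again self-adjoint, with tensor
$\rho^{-2}D$. So we may assume that $\varphi=(\gamma,g)$. For $B=AD$ the
left hand side of (\ref{gauss}) is $(\tr D)AX\wedge AY$. Since $D$
determines $\omega$ in (\ref{D}), the result follows from
Lemma~\ref{codazzi}.\qed

Where $\det D=ac-b^2\neq 0$, write $D=\mu J$ with $\mu>0$ and
$J^2=\pm I$. The choice $\rho=\sqrt\mu$ in the proof replaces $D$ by $J$,
and coordinates adapted to $J$ then give (\ref{moutard}).

For an example not covered by these normal forms take
$$
\varphi=(v^3/3-u^2,\,u,\,v,\,uv,\,-1),
$$
which solves the Tricomi equation $(v\varphi_u)_u+\varphi_{vv}=0$. Here
$H_p=2(du^2+p_3\,du\,dv-v\,dv^2)$. Near $v=0$, $p_3=1$, the envelope is
regular and nowhere ruled or surface-like, and it is infinitesimally
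bendable by Theorem \ref{exact}. Since $\dim V_x=2$, the space $V_x$
determines a traceless $D$ up to a factor. Hence neither equation in
(\ref{moutard}) can hold at a point with $v=0$, whatever the coordinates
and the factor $\rho$.

\section{The complete case}

We now prove Theorem \ref{complete} and the easier half of Theorem
\ref{main}. That the leaves are complete, and the reduction to $\R^4$, are
obtained as in \cite{dg2} and \cite{ji}.
\medskip

\noindent\emph{Proof of Theorem \ref{complete}:} We may assume that $M^n$
is simply connected. The set $O$ where $B\neq 0$ and the rank is at least
two is open, and the rank equals two on it. On the interior of $\{B=0\}$
we have $(i)$. On the interior of the set of points of rank at most one,
$f$ is ruled near each point where the rank is locally constant. These two
interiors and $O$ have dense union, so it remains to study $O$.

We claim that the leaves of $\Delta$ in $O$ are complete. Let
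$\sigma\colon[0,1]\to M^n$ be a geodesic with $\sigma([0,1))$ in one of
them. The splitting tensor $CX=-(\nabla_XT)_{\Delta^\perp}$, where
$T\in\Gamma(\Delta)$ extends $\sigma'$, satisfies $C'=C^2$ in a parallel
frame of $\Delta^\perp$; see \cite{dg2}. The Codazzi equations give
$A'=AC$ and $B'=BC$. It follows that $C(t)(I-tC(0))=C(0)$, and then that
$$
A(t)(I-tC(0))=A(0)\quad\mbox{and}\quad B(t)(I-tC(0))=B(0)
$$
on $\Delta^\perp$. Letting $t\to1$ gives $\sigma(1)\in O$, and the claim
follows.

Restrict $f$ to a fibered union of leaves in $O$ and take
$\varphi=(\gamma,g)$. The tensor $D$ associated to $B$ is traceless and
has no zeros. Thus the symmetric forms on $T_xL$ for which $D$ is
symmetric make up a plane $\Pi_x$. By the claim, the affine subspace
$\mathcal{A}_x=\{H_p:p\in\Lambda_x\}$ of $\Pi_x$ contains no degenerate
form. In particular it misses the origin, so it is a point or a line. Its
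direction consists of the normal components of the second fundamental form
$\alpha_g$ of $g$ in $\Sf^n$.

If $\mathcal{A}_x$ is a point on an open set, then $g$ is totally geodesic
and $f$ is a cylinder over a surface in $\R^3$. If $\det D=0$ on an open
set, choose coordinates with $D\partial_v=0$. Then (\ref{D}) reads
$(c\varphi_v)_v+m\varphi=0$ with $c\neq0$, so the plane spanned by
$\varphi$ and $\varphi_v$ is constant along each $v$-curve. The leaves
over such a curve lie in one affine subspace of dimension $n-1$, and $f$
is ruled.

We are left with the open set where $\mathcal{A}_x$ is a line and
$\det D\neq 0$. If $\det D<0$, then $\Pi_x$ contains two lines of
degenerate forms through the origin, and $\mathcal{A}_x$ meets one of
them, which is impossible. Hence $\det D>0$, and all nonzero forms in
$\Pi_x$ are nondegenerate. Thus $\alpha_g=h\,\xi$ with $\xi$ a unit normal
field and $h$ nondegenerate. The Codazzi equation gives
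$h(Y,Z)\nabla^\perp_X\xi=h(X,Z)\nabla^\perp_Y\xi$, so $\xi$ is parallel.
Therefore $g$ lies locally in a great sphere $\Sf^3$, and $f$ is a
cylinder over an envelope in $\R^4$. After rescaling, $\varphi$ solves the
equation in (\ref{class}). Since $V_x=\Pi_x$, Lemma \ref{twisted} gives
$(iii)$.

The converse follows from Lemma \ref{twisted} and Theorem \ref{exact},
except for uniqueness. Let $J$ be the complex structure of $U$, and let
$D$ be the tensor of a self-adjoint operator that annihilates $\varphi$.
Being traceless and symmetric for $V_x$, it equals $\lambda J$ for some
function $\lambda$. Then $d\lambda\wedge(d\varphi\circ J)$ is a multiple
of $\varphi$. As $\varphi,\varphi_u,\varphi_v$ are independent, $\lambda$
is constant.\qed

\noindent\emph{Proof of part $(b)$ of Theorem \ref{main}:} The map
$\varphi=(-uv,\,u,\,v,\,(v^2-u^2)/2,\,-1)$ satisfies (\ref{class}) with
$m=0$. Its envelope is given by $x_1=x_3u-v$ and $x_2=-u-x_3v$ together
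with (\ref{planes}). This is Takagi's entire graph
$$
x_4=\frac{x_3(x_1^2-x_2^2)-2x_1x_2}{2(1+x_3^2)},
$$
which is complete. By Theorem \ref{complete}, only rigidity has to be
shown.

Let $\tilde A$ be the shape operator of another isometric immersion of a
small fibered open set. By the Gauss equation and Lemma \ref{codazzi}, we
have $\tilde A=AD$ with $\det D=1$. Since $D$ is symmetric for the real
and imaginary parts of $dz^2$, we have $dz\circ D=\tau\,dz$ with
$|\tau|=1$. Set $\mu=\varphi_1^2+\cdots+\varphi_4^2$. The map $\sqrt\mu\,g$
is harmonic, so $2\mu g_{z\bar z}+\mu_{\bar z}g_z+\mu_zg_{\bar z}$ is a
multiple of $g$. By (\ref{D}), so is
$(\bar\tau g_{\bar z})_z-(\tau g_z)_{\bar z}$. Comparing the coefficients
of $g_z$ gives
$$
2\mu\tau_{\bar z}=(\tau-\bar\tau)\mu_{\bar z},
$$
which says that $h=(1-\tau^2)/\mu$ is holomorphic. From $|1-\mu h|=1$ we
obtain that $\mu=2\re(1/h)$ is harmonic wherever $h\neq0$. But
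$\mu_{uu}+\mu_{vv}=4+2(u^2+v^2)$. Hence $h=0$, that is,
$\tilde A=\pm A$.\qed

\section{A class of minimal surfaces}

By Proposition \ref{cone}, what is needed for part $(a)$ of Theorem
\ref{main} is the following result.

\begin{theorem}\label{ball}
Every open ball of $\Sf^3$ contains a complete simply connected immersed
minimal surface without umbilical points.
\end{theorem}

In this section we reduce it to a statement on holomorphic maps into
$\C^2$, which is proved in the next one.

Vectors carry the Euclidean norm and matrices the norm
$|Y|^2=\tr YY^*$. For $s\in\C^2$ define $\nu(s)\in\mathfrak{sl}_2(\C)$ by
$\nu(s)v=\det(s,v)s$, that is,
$$
\nu(s)=\begin{bmatrix}-s_1s_2&s_1^2\\-s_2^2&s_1s_2\end{bmatrix}.
$$
Then $\nu(s)^2=0$, $|\nu(s)|=|s|^2$ and $\nu(Rs)=R\nu(s)R^{-1}$ for
$R\in SL_2(\C)$.

Let $\Omega\subset\C$ be a simply connected domain containing $0$. A
holomorphic map $s\colon\Omega\to\C^2$ is called \emph{admissible} if
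$W(s)=\det(s,s')$ has no zeros. It defines the line element $|s|^2|dz|$,
whose distance we denote by $d_s$.

Let $\mathcal{H}$ be the Hilbert space of series
$X=\sum_{k\geq0}X_k\zeta^k$ of complex $2\times2$ matrices with
$\|X\|^2=\sum 4^k|X_k|^2<\infty$. For a constant matrix $Y$ we have
$\|\zeta XY\|\leq2\|X\||Y|$. Let $\Phi_s\colon\Omega\to\mathcal{H}$ be the
holomorphic solution of the linear equation
\begin{equation}\label{Phi}
\Phi_s'=\zeta\,\Phi_s\,\nu(s),\qquad\Phi_s(0)=I,
\end{equation}
and set
$$
E_s=\|\Phi_s-I\|^2.
$$
The function $E_s$ is subharmonic, and $\det\Phi_s=1$ for $|\zeta|<2$.

The next result is a case of the Dorfmeister--Pedit--Wu representation
\cite{dpw} of the extended solutions of Uhlenbeck \cite{uh}. We include a
proof because we need to control the metric and the umbilical points.

\begin{proposition}\label{dpw}
For each neighborhood $\mathcal{U}$ of $I$ in $SU(2)=\Sf^3$ there is
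$r\in(0,1]$ with the following property. If $s$ is admissible and
$E_s\leq r$ on $\Omega$, then there is a conformal minimal immersion
$G\colon\Omega\to\mathcal{U}$ without umbilical points whose line element
is at least $|s|^2|dz|$.
\end{proposition}

\proof The space $\mathcal{H}$ embeds continuously into the Banach algebra
of matrix functions on $|\zeta|=1$ with absolutely summable Fourier
series. Let $\mathfrak{g}$ be the space of traceless elements of that
algebra. Let $\mathfrak{k}\subset\mathfrak{g}$ consist of the
skew-Hermitian ones that vanish at $\zeta=1$, and
$\mathfrak{b}\subset\mathfrak{g}$ of those without positive powers of
$\zeta$. Then $\mathfrak{g}=\mathfrak{k}\oplus\mathfrak{b}$ as real Banach
spaces. In fact, if $X_+$ is the sum of the terms of $X$ with positive
powers and $Y=X_+-X_+^*$, then the $\mathfrak{k}$-component of $X$ is
$Y-Y(1)$.

Apply the inverse function theorem at the origin to
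$(X,Y)\in\mathfrak{k}\oplus\mathfrak{b}\mapsto\log(e^Xe^Y)\in\mathfrak{g}$.
For small $r$ we obtain a factorization, smooth in $z$,
$$
\Phi_s=FR,\qquad R=R_0+R_1\zeta^{-1}+\cdots.
$$
Here $F(z,\zeta)\in SU(2)$, $F(z,1)=I$, $\det R_0=1$, and $R^{-1}$ has no
positive powers either. Moreover, $F$ and $R$ are uniformly as close to
$I$ as we wish. We fix $r$ so that $G=F(\cdot,-1)$ takes values in
$\mathcal{U}$ and $\sigma=R_0s$ satisfies $2|\sigma|^2\geq|s|^2$.

Set $a=\nu(\sigma)=R_0\nu(s)R_0^{-1}$. By (\ref{Phi}),
\begin{equation}\label{alpha}
F^{-1}dF=\zeta R\nu(s)R^{-1}dz-dR\,R^{-1}.
\end{equation}
The highest term in $\zeta$ on the right is $\zeta a\,dz$, and the left
hand side is skew-Hermitian and vanishes at $\zeta=1$. Therefore
$$
F^{-1}dF=(\zeta-1)a\,dz-(\zeta^{-1}-1)a^*d\bar z.
$$
Multiplying (\ref{alpha}) by $R$ on the right and taking the constant term
in $\zeta$ yields
$$
dR_0=(R_1\nu(s)-aR_1+aR_0)\,dz-a^*R_0\,d\bar z.
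$$
Since $\nu(s)s=0=a\sigma$, it follows that
\begin{equation}\label{derivatives}
a_{\bar z}=aa^*-a^*a\quad\mbox{and}\quad\sigma_z=R_0s'-aR_1s.
\end{equation}

Identify $\R^4$ with the real span of $SU(2)$. Its quadratic form, and the
complex extension of that form, is the determinant. We have $G_z=-2Ga$ and
$G_{\bar z}=2Ga^*$. Since $\det a=0$ and $\det(a^*-a)=|a|^2$, the map $G$
is a conformal immersion with line element $2|\sigma|^2|dz|$. By
(\ref{derivatives}),
$$
G_{z\bar z}=-2G(a^*a+aa^*)=-2|a|^2G,
$$
so $G$ is minimal. At an umbilical point $G_{zz}=-2Ga_z$ would be a
multiple of $G_z$, and hence $a_z\sigma=0$. However, $a\sigma=0$, $a^2=0$
and (\ref{derivatives}) give
$$
a_z\sigma=-a\sigma_z=-\det(R_0s,R_0s')\,\sigma=-W(s)\,\sigma\neq0,
$$
and this concludes the proof.\qed

\section{The proof of Theorem \ref{main}}

We have to make $|s|^2|dz|$ complete while keeping $E_s$ small. The scheme
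is that of Nadirashvili \cite{na}; see also Collin and Rosenberg
\cite{cr}. One uses labyrinths, which go back to Jorge and Xavier
\cite{jx}, and L\'opez--Ros transformations \cite{lr} to gain $\epsilon$
in distance at a cost of order $\epsilon^2$. Alarc\'on and L\'opez
\cite{al} obtained complete bounded null curves in $\C^3$, which in our
notation means bounding the coefficient of $\zeta$ in $\Phi_s$. Here all
coefficients must be controlled at once, and $W(s)$ must stay free of
zeros. For the latter we use a device of Gunning and Narasimhan \cite{gn}.

By a \emph{disc} we mean a compact subset of $\C$ bounded by a piecewise
smooth Jordan curve. It is called \emph{smooth} if the curve is smooth.

\begin{lemma}\label{lopezros}
Let $s$ be entire and admissible, and let $Q$ be a nondegenerate quadratic
form on $\C^2$. Let $K_0,K_1$ be disjoint discs such that $Q(s)$ has no
zeros on $K_1$. Given $\delta,c>0$, there is an entire admissible
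$\tilde s$ such that
$$
Q(\tilde s)=Q(s)\mbox{ on }\C,\qquad|\tilde s-s|<\delta\mbox{ on }K_0,
\qquad|\tilde s|^2>c\mbox{ on }K_1.
$$
\end{lemma}

\proof A constant unimodular change of basis preserves $W=W(s)$ and alters
norms by bounded factors. So we may assume that $Q(s)$ is a constant
multiple of $w=s_1s_2$. Fix $z_0\in K_0$. For a polynomial $k$ set
$$
h(z)=\int_{z_0}^zW\,\frac{e^{wk}-1}{2w}\,dz\quad\mbox{and}\quad
\tilde s=(e^{-h}s_1,e^hs_2).
$$
The integrand is entire, $Q(\tilde s)=Q(s)$, and
$W(\tilde s)=W+2wh'=We^{wk}$ has no zeros. Since $s_2\neq0$ on $K_1$, it
suffices to make $h$ small on $K_0$ and $\re h$ large on $K_1$.

Let $\beta$ be a shortest segment from $K_0$ to $K_1$. The compact set
$K_0\cup\beta\cup K_1$ has connected complement. Take real continuous
functions $\chi_1,\chi_2$ on it, supported in an interior subsegment of
$\beta$ on which $w\neq0$. Choose them so that $0\leq\chi_2\not\equiv0$
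and the form $e^{i\chi_1}W\,dz/w$ is positive along the support of
$\chi_2$. For $k_0=(i\chi_1+\lambda\chi_2)/w$, extended by zero, we have
$$
\re\int_\beta W\,\frac{e^{wk_0}-1}{2w}\,dz\to+\infty
\quad\mbox{as}\quad\lambda\to+\infty,
$$
while the integrand vanishes on $K_0\cup K_1$. Fix $\lambda$ large. By
Mergelyan's theorem, $k_0$ is a uniform limit of polynomials on
$K_0\cup\beta\cup K_1$, and any $k$ close enough to $k_0$ will do.\qed

For $X\in\mathcal{H}$ define a complex linear functional on
$\mathfrak{sl}_2(\C)$ by
$$
\ell_X(Y)=\<\zeta XY,X-I\>_{\mathcal{H}}.
$$
On the ball $\|X-I\|\leq1$ we have $\|X\|\leq3$, and therefore
\begin{equation}\label{lip}
|\ell_X|\leq6\quad\mbox{and}\quad|\ell_X-\ell_{X'}|\leq8\|X-X'\|.
\end{equation}

\begin{lemma}\label{pythagoras}
There is an absolute constant $C_0$ with the following property. If
$E_s(q)\leq1$ and $\alpha$ is a path from $q$ to $p$ of length $l\leq1$
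for $|s|^2|dz|$, then
$$
E_s(p)\leq E_s(q)+2|\ell_{\Phi_s(q)}(Y)|+C_0l^2
\quad\mbox{where}\quad Y=\int_\alpha\nu(s)\,dz.
$$
\end{lemma}

\proof By (\ref{Phi}) and Gronwall's inequality, $\|\Phi_s\|\leq3e^2$ and
$\|\Phi_s-\Phi_s(q)\|\leq6e^2l$ along $\alpha$. Integrating (\ref{Phi})
once more gives
$$
\|\Phi_s(p)-\Phi_s(q)-\zeta\Phi_s(q)Y\|\leq12e^2l^2.
$$
Now expand $E_s(p)=\|(\Phi_s(q)-I)+(\Phi_s(p)-\Phi_s(q))\|^2$.\qed

The following is the inductive step. We set $C_1=110+4C_0$.

\begin{lemma}\label{step}
Let $s$ be entire and admissible, and let $K$ be a smooth disc with $0$ in
its interior on which $E_s<r\leq1$. Given $0<\epsilon\leq1/2$ and
$\delta>0$, there are an entire admissible $\tilde s$ and a smooth disc
$\tilde K$ containing $K$ in its interior such that:
\begin{itemize}
\item[(i)] $|\tilde s-s|<\delta$ on $K$,
\item[(ii)] $d_{\tilde s}(K,\partial\tilde K)\geq\epsilon$,
\item[(iii)] $E_{\tilde s}<r+C_1\epsilon^2$ on $\tilde K$.
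\end{itemize}
\end{lemma}

\proof \emph{Step 1: The sectors.} Take smooth coordinates
$(t,\theta)\in[0,1]\times\R/\mathbb{Z}$ on an outer collar of
$\partial K=\{t=0\}$, and write $K^\tau=K\cup\{t\leq\tau\}$. Let $Z$ be a
primitive of $\nu(s)$. Choose an integer $m\geq5$ large and $\tau>0$ small
so that $E_s<r$ on $K^\tau$ and any two points $p,q$ of the same sector
$$
\Sigma_j=\{0\leq t\leq\tau,\;|\theta-j/m|\leq2/m\},\qquad1\leq j\leq m,
$$
satisfy
\begin{equation}\label{osc}
\|\Phi_s(p)-\Phi_s(q)\|<\epsilon\quad\mbox{and}\quad
|Z(p)-Z(q)|<\epsilon^2.
\end{equation}

Pick $z_j\in\Sigma_j\cap\partial K$. Choose a linear functional $\ell_j$
with $|\ell_j-\ell_{\Phi_s(z_j)}|<\epsilon$ such that the quadratic form
$Q_j=\ell_j\circ\nu$ is nondegenerate and $Q_j(s)$ has no zeros on
$\partial K$. This is possible since the functionals to be avoided lie in
a quadric or in a smooth real one-parameter family of complex hyperplanes,
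hence in a null set. Note that $|\ell_j|\leq7$. After decreasing $\tau$,
there is $\kappa>0$ such that, for all $j$,
\begin{equation}\label{kappa}
|s|^2\geq|Q_j(s)|/|\ell_j|\geq2\kappa
\end{equation}
on $\{0\leq t\leq\tau\}$. From now on this last set is called the collar.
\medskip

\emph{Step 2: The labyrinth.} For a positive integer $k$ consider the new
angular coordinate $\vartheta=\theta-m^{-1}\sin(4\pi kt/\tau)$ and the sets
\begin{align*}
U_j&=\{\tau/4<t\leq\tau,\;|\vartheta-j/m|<1/(3m)\},\\
T_j&=\{\tau/3\leq t\leq\tau,\;|\vartheta-j/m|\leq1/(4m)\},\\
\Gamma_j&=\{\tau/2\leq t\leq\tau,\;\vartheta=j/m\}.
\end{align*}
Then $\Gamma_j\subset T_j\subset U_j\subset\Sigma_j$, and the $U_j$ are
open in $K^\tau$ and have disjoint closures. Since $U_j$ reaches
$\partial K^\tau$, the sets $K^\tau\setminus U_j$ and $T_j$ are disjoint
discs. Also $K'=K^\tau\setminus\bigcup_jU_j$ is a disc, and it contains $K$.

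Consider a path in the collar that joins its two boundary curves and
misses all the $\Gamma_j$. After the last time at which $t=\tau/2$, the
function $\vartheta$ stays in an interval of length $1/m$, while the sine
passes at least $k$ times from $1$ to $-1$. So the total variation of
$\theta$ is at least $k/m$. We fix $k$ so large that every such path has
Euclidean length at least $2/\kappa$.

Let $b>0$ be the least of the Euclidean distances from $\Gamma_j$ to
$K^\tau\setminus T_j$. A path across the collar that meets some $\Gamma_j$
has Euclidean length at least $b$ inside $T_j$.
\medskip

\emph{Step 3: The map $\tilde s$.} Starting from $s$, apply Lemma
\ref{lopezros} successively for $j=1,\ldots,m$, with the form $Q_j$, the
discs $K^\tau\setminus U_j$ and $T_j$, and $c=2/b$. On $U_j$ the steps
before the $j$-th change the map as little as we wish, so the hypothesis
of that lemma holds by (\ref{kappa}). The $j$-th step preserves the value
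of $Q_j$. The later steps again change the map on $U_j$ as little as we
wish, their tolerances being chosen once the $j$-th step is done. Thus,
for any $\eta>0$, we obtain an entire admissible $\tilde s$ with
\begin{equation}\label{tilde}
\begin{cases}
|\tilde s-s|<\eta&\mbox{on }K',\\
|Q_j(\tilde s)-Q_j(s)|<\eta|\ell_j|&\mbox{on }U_j,\\
|\tilde s|^2>2/b&\mbox{on }T_j.
\end{cases}
\end{equation}
We take $\eta<\min\{\delta,\kappa\epsilon\}$, which gives $(i)$. By
(\ref{kappa}) and (\ref{tilde}), for small $\eta$ we have
$|\tilde s|^2\geq\kappa$ on the whole collar. The points of $K'$ are
joined to $0$ within $K'$ by paths of bounded length. Hence continuous
dependence in (\ref{Phi}) shows that, for small $\eta$,
\begin{equation}\label{close}
\|\Phi_{\tilde s}-\Phi_s\|<\epsilon\quad\mbox{and}\quad
E_{\tilde s}<r\quad\mbox{on }K'.
\end{equation}
By Step 2 we have $d_{\tilde s}(K,\partial K^\tau)\geq2$. In particular,
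the connected open set
$$
O=\{p\in\C:d_{\tilde s}(K,p)<2\epsilon\}
$$
lies in the interior of $K^\tau$.
\medskip

\emph{Step 4: The estimate.} We claim that
$E_{\tilde s}<r+C_1\epsilon^2$ on $O$. By (\ref{close}) it suffices to
consider $p\in O\cap U_j$. Take a path from $K$ to $p$ of length less than
$2\epsilon$ for $|\tilde s|^2|dz|$. Let $q$ be its last point outside
$U_j$, and let $\alpha$ be the part from $q$ to $p$. Then
$q\in K'\cap\Sigma_j$, the Euclidean length of $\alpha$ is at most
$2\epsilon/\kappa$, and $Y=\int_\alpha\nu(\tilde s)\,dz$ satisfies
$|Y|\leq2\epsilon$. We have
$$
\ell_j(Y)=\ell_j(Z(p)-Z(q))+\int_\alpha(Q_j(\tilde s)-Q_j(s))\,dz,
$$
so (\ref{osc}) and (\ref{tilde}) give
$|\ell_j(Y)|\leq7\epsilon^2+14\eta\epsilon/\kappa\leq21\epsilon^2$.
On the other hand, (\ref{lip}), (\ref{osc}) and (\ref{close}) give
$|\ell_{\Phi_{\tilde s}(q)}-\ell_j|\leq17\epsilon$. Therefore
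$$
|\ell_{\Phi_{\tilde s}(q)}(Y)|\leq55\epsilon^2.
$$
Since $E_{\tilde s}(q)<r$, the claim follows from Lemma \ref{pythagoras}.
\medskip

\emph{Step 5: The disc $\tilde K$.} The set
$\{p:d_{\tilde s}(K,p)\leq\epsilon\}$ is a compact subset of $O$. Enclose
it in the interior of a compact connected domain in $O$ with smooth
boundary, and let $\tilde K$ be the smooth disc obtained by filling in the
holes of that domain. Then $(ii)$ holds. Since
$\partial\tilde K\subset O$ and $E_{\tilde s}$ is subharmonic on $\C$,
part $(iii)$ follows from Step 4 and the maximum principle.\qed

\noindent\emph{Proof of Theorem \ref{ball}:} We may assume that the ball
is centered at $I$. Let $r$ be given by Proposition \ref{dpw}. Set
$\epsilon_j=\epsilon_1/j$, where $0<\epsilon_1\leq1/2$ is such that
$C_1\sum_j\epsilon_j^2<r/2$. Start with $s^0(z)=(1,z)$ and a round disc
$K_0$ centered at $0$ on which $E_{s^0}<r/2$. Lemma \ref{step} gives entire
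admissible maps $s^j$ and smooth discs $K_j$, each in the interior of the
next, with
$$
|s^j-s^{j-1}|<\delta_j\mbox{ on }K_{j-1},\qquad
d_{s^j}(K_{j-1},\partial K_j)\geq\epsilon_j,\qquad
E_{s^j}<\frac r2+C_1\sum_{i\leq j}\epsilon_i^2\mbox{ on }K_j.
$$
At each stage we choose
$\delta_j\leq2^{-j-1}\min_{i<j}\min_{K_i}|s^i|$, and so small that the
values of $W(s^j)$ and $W(s^{j-1})$ at $0$ differ by less than $2^{-j-1}$.

On the simply connected domain $\Omega=\bigcup_jK_j$ the maps $s^j$
converge locally uniformly to a holomorphic map $s$. Since $W(s^0)=1$, we
have $W(s)(0)\neq0$, so $s$ is admissible by Hurwitz's theorem. Also
$\Phi_{s^j}\to\Phi_s$, and thus $E_s\leq r$.

Moreover, $|s|\geq|s^j|/2$ on $K_j$. For all large $j$, a divergent path
in $\Omega$ contains an arc from $\partial K_{j-1}$ to $\partial K_j$ that
lies between these two curves. This arc has length at least
$\epsilon_j/4$ for $|s|^2|dz|$. As $\sum_j\epsilon_j=\infty$, the line
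element $|s|^2|dz|$ is complete, and the result follows from Proposition
\ref{dpw}.\qed

\noindent\emph{Proof of part $(a)$ of Theorem \ref{main}:} Fix
$e\in\Sf^3$, and let $G\colon L^2\to\Sf^3$ be given by Theorem \ref{ball}
for the ball $\{x:\<x,e\>>1/2\}$. The function $y=\<G,e\>$ satisfies
$y>1/2$, and $\Delta_Ly+2y=0$ because $G$ is minimal. By Proposition
\ref{cone}, the twisted cone determined by $(G,y)$ has all the required
properties.\qed

\begin{thebibliography}{99}

\bibitem{al} A. Alarc\'on and F. J. L\'opez, \emph{Null curves in $\C^3$
and Calabi--Yau conjectures}, Math. Ann. 355 (2013), 429--455.

\bibitem{br} R. Bryant, \emph{Some remarks on the geometry of austere
manifolds}, Bol. Soc. Brasil. Mat. 21 (1991), 133--157.

\bibitem{ca} E. Cartan, \emph{La d\'eformation des hypersurfaces dans
l'espace euclidien r\'eel \`a $n$ dimensions}, Bull. Soc. Math. France 44
(1916), 65--99.

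\bibitem{cr} P. Collin and H. Rosenberg, \emph{Notes sur la
d\'emonstration de N. Nadirashvili des conjectures de Hadamard et
Calabi--Yau}, Bull. Sci. Math. 123 (1999), 563--575.

\bibitem{dft} M. Dajczer, L. Florit and R. Tojeiro, \emph{On deformable
hypersurfaces in space forms}, Ann. Mat. Pura Appl. 174 (1998), 361--390.

\bibitem{dg1} M. Dajczer and D. Gromoll, \emph{Gauss parametrizations and
rigidity aspects of submanifolds}, J. Differential Geom. 22 (1985), 1--12.

\bibitem{dg2} M. Dajczer and D. Gromoll, \emph{Rigidity of complete
Euclidean hypersurfaces}, J. Differential Geom. 31 (1990), 401--416.

\bibitem{dksv} M. Dajczer, Th. Kasioumis, A. Savas-Halilaj and Th. Vlachos,
\emph{Complete minimal submanifolds with nullity in Euclidean space},
Math. Z. 287 (2017), 481--491; arXiv:1607.08649.

\bibitem{dv} M. Dajczer and Th. Vlachos, \emph{The infinitesimally
bendable Euclidean hypersurfaces}, Ann. Mat. Pura Appl. 196 (2017),
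1961--1979; arXiv:1701.06216.

\bibitem{dpw} J. Dorfmeister, F. Pedit and H. Wu, \emph{Weierstrass type
representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom.
6 (1998), 633--668.

\bibitem{gn} R. Gunning and R. Narasimhan, \emph{Immersion of open Riemann
surfaces}, Math. Ann. 174 (1967), 103--108.

\bibitem{hsv} Th. Hasanis, A. Savas-Halilaj and Th. Vlachos, \emph{Minimal
hypersurfaces with zero Gauss--Kronecker curvature}, Illinois J. Math. 49
(2005), 523--529.

\bibitem{ji} M. I. Jimenez, \emph{Infinitesimal bendings of complete
Euclidean hypersurfaces}, Manuscripta Math. 157 (2018), 513--527;
arXiv:1706.09545.

\bibitem{jx} L. Jorge and F. Xavier, \emph{A complete minimal surface in
$\R^3$ between two parallel planes}, Ann. of Math. 112 (1980), 203--206.

\bibitem{lr} F. J. L\'opez and A. Ros, \emph{On embedded complete minimal
surfaces of genus zero}, J. Differential Geom. 33 (1991), 293--300.

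\bibitem{na} N. Nadirashvili, \emph{Hadamard's and Calabi--Yau's
conjectures on negatively curved and minimal surfaces}, Invent. Math. 126
(1996), 457--465.

\bibitem{sb1} U. Sbrana, \emph{Sulla deformazione infinitesima delle
ipersuperficie}, Ann. Mat. Pura Appl. 15 (1908), 329--348.

\bibitem{sb2} U. Sbrana, \emph{Sulle variet\`a ad $n-1$ dimensioni
deformabili nello spazio euclideo ad $n$ dimensioni}, Rend. Circ. Mat.
Palermo 27 (1909), 1--45.

\bibitem{ta} H. Takagi, \emph{An example of Riemannian manifolds
satisfying $R(X,Y)\cdot R=0$ but not $\nabla R=0$}, T\^ohoku Math. J. 24
(1972), 105--108.

\bibitem{uh} K. Uhlenbeck, \emph{Harmonic maps into Lie groups (classical
solutions of the chiral model)}, J. Differential Geom. 30 (1989), 1--50.

\end{thebibliography}
\end{document}
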